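\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\g}{\mathfrak g}
\newcommand{\B}{\mathcal B}
\newcommand{\Pl}{\mathcal P}
\newcommand{\V}{\mathcal V}
\newcommand{\Orb}{\mathbb O}
\newcommand{\IC}{\mathcal{IC}}
\newcommand{\chG}{{}^\vee G}
\newcommand{\chK}{{}^\vee K}
\newcommand{\chB}{{}^\vee\mathcal B}
\newcommand{\etaA}{\eta^{\mathrm{Ar}}}
\newcommand{\etaABV}{\eta^{\mathrm{ABV}}}
\newcommand{\etaloc}{\eta^{\mathrm{loc}}}
\newcommand{\PiA}{\Pi^{\mathrm{Ar}}}
\newcommand{\PiABV}{\Pi^{\mathrm{ABV}}}
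\DeclareMathOperator{\Trans}{Trans}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\CC}{CC}
\DeclareMathOperator{\Sing}{SS}

\title{Annihilators, exponents and Arthur packets\\ for real classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Arthur packets of a quasisplit real classical group have been defined by Arthur through twisted endoscopy, and by Adams, Barbasch and Vogan through characteristic cycles. Adams, Arancibia Robert and Mezo proved that the definitions agree. We give a short proof of their theorem. The transfer of the microlocal character to $\GL_N$ involves only representations with small annihilator variety. Such representations have large Langlands exponents, and this leaves room for just one of them.
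\end{abstract}

\tableofcontents

\section{Introduction}

Let $\psi$ be an A-parameter of a connected reductive real group $G$. Arthur conjectured that $\psi$ determines a stable virtual character of $G(\R)$, whose irreducible constituents form the Arthur packet of $\psi$ \cite{Art89}. The conjectured properties do not single out this character, and it has been constructed in two ways.

From now on $G$ is either the split group $\GL_N$ (the \emph{linear case}), or a quasisplit symplectic or special orthogonal group whose dual group $\chG$ has a standard representation of dimension $N$ (the \emph{classical case}). We view parameters for $G$ as $N$-dimensional representations whenever convenient. The L-parameter
$$\phi_\psi(w)=\psi\bigl(w,\mathrm{diag}(|w|^{1/2},|w|^{-1/2})\bigr),\qquad w\in W_\R,$$
then defines an irreducible unitary representation $\pi_\psi$ of $\GL_N(\R)$.

In the linear case Arthur's character $\etaA_\psi$ is $\pi_\psi$. In the classical case $\pi_\psi$ is stable under an outer involution $\vartheta$ and has a Whittaker normalized twisted character $\pi_\psi^\sim$. Arthur defines $\etaA_\psi$ to be the only stable virtual character whose twisted endoscopic transfer $\Trans(\etaA_\psi)$ equals $\pi_\psi^\sim$ and which, for $G=\SO_{2n}$, is fixed by the outer automorphism \cite[Section 2.2]{Art13}. Adams, Barbasch and Vogan instead define a stable virtual character $\etaABV_\psi$ from the multiplicity of a conormal bundle in characteristic cycles \cite{ABV}. The packets $\PiA_\psi$ and $\PiABV_\psi$ are the supports of these two characters. The following comparison is due to Adams, Arancibia Robert and Mezo \cite[Theorems 1.1 and 9.3]{AAM}.

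\begin{thm}\label{main}
Let $\psi$ be any A-parameter of $G$.
\begin{enumerate}
\item[(a)] If $G$ is not an even special orthogonal group, then $\etaA_\psi=\etaABV_\psi$ and $\PiA_\psi=\PiABV_\psi$.
\item[(b)] If $G=\SO_{2n}$, and $\psi'=\Int(\tilde w)\circ\psi$ with $\tilde w\in\mathrm O_{2n}-\SO_{2n}$, then
$$\etaA_\psi=\tfrac12\bigl(\etaABV_\psi+\etaABV_{\psi'}\bigr)\quad\text{and}\quad \PiA_\psi=\PiABV_\psi\cup\PiABV_{\psi'}.$$
\end{enumerate}
\end{thm}

The proof in \cite{AAM} establishes a duality between all irreducible twisted characters of $\GL_N(\R)$ and twisted perverse sheaves. This takes a case-by-case comparison of two Hecke modules, followed by the computation of the sign relating the Atlas and Whittaker extensions of every representation. The proof also uses Adams--Johnson packets, and a further argument at singular infinitesimal character. The same method is used for other groups in \cite{AM22,AM24}.

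Our proof needs none of these steps, and in return it does not recover the twisted duality. We treat both cases together by putting $\vartheta=1$, $\Trans=\mathrm{id}$ and $\pi^\sim=\pi$ in the linear case. The goal is the identity
\begin{equation}\label{goal}
\Trans(\etaABV_\psi)=\pi_\psi^\sim .
\end{equation}
Parabolic induction reduces it to parameters of good parity. Let $\mu$ be the partition of $N$ given by the restriction of $\psi$ to $\SL_2$, let $\mu^t$ be its transpose, and let $\nu(\pi)\in\R^N$ be the Langlands exponent of an irreducible representation $\pi$. Then (\ref{goal}) follows from three statements.
\begin{enumerate}
\item[(i)] Every $\pi$ occurring in $\Trans(\etaABV_\psi)-\pi_\psi^\sim$ satisfies $|\nu(\pi)|<|\nu(\pi_\psi)|$.
\item[(ii)] Every $\pi$ occurring in $\Trans(\etaABV_\psi)$ has annihilator variety inside the closure of the nilpotent orbit of type $\mu^t$.
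\item[(iii)] Every $\pi$ with this property and with half-integral exponent satisfies $|\nu(\pi)|\geq|\nu(\pi_\psi)|$.
\end{enumerate}
Statements (i) and (iii) come down to linear algebra. Statement (ii) comes from the averaging identity (\ref{average}), which writes a coherent family as a sum of terms indexed by a Weyl group. Each term either vanishes for a microlocal reason, or is killed by a primitive ideal with small variety. The only twisted Kazhdan--Lusztig theory involved is that of Verma modules.

Section \ref{llc} fixes notation and recalls what we need from \cite{ABV} and from endoscopy. Section \ref{verma} concerns Verma modules, and Section \ref{sheaves} contains the microlocal vanishing. They are combined in Section \ref{annih} to prove (ii). Section \ref{exponents} supplies the estimates for (i) and (iii), and Section \ref{comparison} proves Theorem \ref{main}. No result of \cite{AAM} is used.

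The idea of isolating an Arthur character between two opposing bounds has precedents. Barbasch and Vogan single out unipotent representations by a bound on their annihilators \cite{BV85}. Over $p$-adic fields, Lo \cite{Lo}, Ciubotaru and Okada \cite{CO}, and Cunningham, Hazeltine, Liu, Lo, Ray and Xu \cite{CHLLRX} play the closure order on parameters against its Aubert--Zelevinsky dual. The work closest to ours is \cite{CO}, which proves the required rigidity by comparing lengths of semisimple elements and deduces the analogue of Theorem \ref{main} in the unipotent category of split odd orthogonal groups, for large residue characteristic. Here (ii) takes the place of the Aubert--Zelevinsky involution. The link between coherent continuation and characteristic cycles goes back to Tanisaki \cite{Tan}. The compatibility of twisted transfer with translation is taken from M\oe glin and Renard \cite{MR18}, and Lemma \ref{fixed} is a weak form of \cite[Theorem 25.8]{ABV}.

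\section{The local Langlands correspondence}\label{llc}

This section contains no new results. It describes the transfer map, and then the characters $\etaABV_\psi$ and their coherent continuation in terms of functions on a flag variety.

\subsection{Groups and parameters}

Let $\g=\mathfrak{gl}_N(\C)$, with enveloping algebra $U$, and let $H\subset B$ be the diagonal and upper triangular subgroups of $\GL_N$. We identify $\GL_N$ with its dual group, $\g^*$ with $\g$, and weights with elements of $\C^N$.

In the classical case $\vartheta$ is the outer involution preserving the usual pinning. It acts on weights by $(x_1,\dots,x_N)\mapsto(-x_N,\dots,-x_1)$. An antidiagonal symmetric or alternating form defines an involution $\sigma=\Int(s)\circ\vartheta$, with $s\in H$, such that $\chG=(\GL_N^\sigma)^0$ and the L-group of $G$ maps into $\GL_N^\sigma$. In the linear case put $\sigma=1$. Set
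$$W=(S_N)^\vartheta,\qquad \Lambda=(\Z^N)^\vartheta .$$
Then $\Lambda$ is the character lattice of a maximal torus of $G$, and $W$ is the disjoint union of the cosets $tW_G$, $t\in R$, of the Weyl group $W_G$ of $G$. Here $R=\{1\}$, except that for $G=\SO_{2n}$ the set $R$ also contains the transposition $(n,n+1)$.

Let $\phi$ be an $N$-dimensional L-parameter, with $\phi(z)=z^\lambda\bar z^{\lambda'}$ for $z\in\C^\times$. Let $M(\phi)$ be its standard representation of $\GL_N(\R)$ and $\pi(\phi)$ the Langlands quotient. The \emph{exponent} of $\phi$, or of $\pi(\phi)$, is the list $\nu\in\R^N$ of real parts of the eigenvalues of $\frac12(\lambda+\lambda')$. Its Euclidean length is written $|\nu|$. By Langlands' lemma \cite[IV.4.13]{BW}, $\pi(\phi)$ occurs once in $M(\phi)$ and
\begin{equation}\label{langlands}
\text{every other constituent $\pi$ of $M(\phi)$ satisfies } |\nu(\pi)|<|\nu(\phi)|.
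\end{equation}
Each part $a$ of $\mu$ contributes $\frac{a-1}2,\frac{a-3}2,\dots,\frac{1-a}2$ to the exponent of $\pi_\psi=\pi(\phi_\psi)$. Hence
\begin{equation}\label{nupsi}
|\nu(\pi_\psi)|^2=\sum_{a\in\mu}\frac{a^3-a}{12}.
\end{equation}

Partitions are ordered by dominance, and $\Orb_\mu\subset\g$ is the nilpotent orbit of Jordan type $\mu$. The \emph{annihilator variety} $\V(X)\subset\g$ of a $U$-module $X$ is the zero set of the symbols of the elements of $\Ann X$.

\subsection{Twisted characters and endoscopic transfer}

Suppose $\vartheta$ acts on an abelian category whose objects have finite length. Take the complexified Grothendieck group of objects with a compatible action of $\langle\vartheta\rangle$. If $\vartheta\neq1$, impose the relation that negating the action of $\vartheta$ negates the class. The result is the \emph{twisted Grothendieck group}. It has a basis consisting of one extension of each $\vartheta$-stable simple object.

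For Harish-Chandra modules of $\GL_N(\R)$ we denote this group by $K\Pi$ and identify it with the span of the twisted characters. For $\vartheta$-stable $\phi$, the Whittaker extension $M(\phi)^\sim$ has a quotient $\pi(\phi)^\sim$ extending $\pi(\phi)$ \cite[Section 2.2]{Art13}. Projection onto the infinitesimal character $\lambda$ is written $\pr_\lambda$.

For an L-parameter $\phi$ of $G$, let $\etaloc_\phi$ be the sum of the standard characters of $G(\R)$ attached to the members of its L-packet. These form a basis of the stable virtual characters \cite[Lemma 18.11]{ABV}. The tempered theory of twisted endoscopy gives
\begin{equation}\label{T1}
\Trans(\etaloc_\phi)=M(\phi)^\sim
\end{equation}
(\cite{Mez}, \cite[(1.0.3)]{AMR}).

Let $V$ be a finite-dimensional algebraic representation of $\GL_N\rtimes\langle\vartheta\rangle$. For $\gamma\in\Lambda$, let $m_V(\gamma)$ be the trace of $\vartheta$ on the weight space $V_\gamma$. The function $m_V$ is $W$-invariant. By induction on highest weights, every finitely supported $W$-invariant function on $\Lambda$ equals $m_V$ for some linear combination $V$ of such representations. Let $V_G$ be the virtual representation of $G$ with weight multiplicities $m_V$. The twisted character of $V$ at an element equals the character of $V_G$ at its norm, and so \cite[Section 3.3]{MR18}
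\begin{equation}\label{T2}
\Trans(V_G\otimes\eta)=V\otimes\Trans(\eta)\quad\text{for stable }\eta .
\end{equation}

\subsection{Geometric parameters and ABV-packets}

Conjugate $\psi$ so that the infinitesimal character $\lambda_\psi$ of $\phi_\psi$ is diagonal and dominant for $\chG$. We say that $\psi$ has \emph{good parity} if all entries of $\lambda_\psi$ lie in $c+\Z$, where $c=0$ for orthogonal $\chG$, $c=\frac12$ for symplectic $\chG$, and $c$ is either $0$ or $\frac12$ in the linear case. \emph{We assume that $\psi$ has good parity until Section \ref{general}.} The set $\Lambda_\psi=\lambda_\psi+\Lambda$ is then stable under $W$.

Let $\B=\GL_N/B$, and let $\chB=\chG\cdot B\subset\B^\sigma$ be the flag variety of $\chG$. Write $W_\R=\C^\times\sqcup j\C^\times$, and put
$$y=\exp(\pi i\lambda_\psi)\,\phi_\psi(j)\in\GL_N^\sigma,\qquad \chK=\mathrm{Cent}_{\chG}(y).$$
The element $y^2=\exp(2\pi i\lambda_\psi)$ is the scalar $\pm1$.

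A $\chG$-dominant $\lambda\in\Lambda_\psi$ defines a filtration $F^a=\bigoplus_{b\geq a}\ker(\lambda-b)$ of $\C^N$, indexed by $a\in c+\Z$. The $\chG$-conjugates of this filtration form a partial flag variety $\Pl_\lambda$, with a projection $\varpi_\lambda:\chB\to\Pl_\lambda$. Each $\chK$-orbit $S\subset\Pl_\lambda$ contains the filtration defined by a conjugate $\lambda_1$ of $\lambda$ that commutes with $\Ad(y)\lambda_1$. It determines the L-parameter
\begin{equation}\label{phiS}
\phi_S(z)=z^{\lambda_1}\bar z^{\Ad(y)\lambda_1},\qquad \phi_S(j)=\exp(-\pi i\lambda_1)\,y
\end{equation}
\cite[Propositions 6.16 and 6.17]{ABV}. Let $S_\psi\subset\Pl_{\lambda_\psi}$ be the orbit of the filtration defined by $\lambda_\psi$. Its parameter is $\phi_\psi$.

A linear form $\ell$ on the $\chK$-invariant functions on $\Pl_\lambda$ defines the stable virtual character
$$\eta_\lambda(\ell)=\sum_S\ell(1_S)\,\etaloc_{\phi_S}.$$
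Every such function $f$ has a characteristic cycle $\CC(f)=\sum_S(-1)^{\dim S}m_S(f)\,[\overline{T_S^*\Pl_\lambda}]$. Here $m_S(1_S)=1$, and $m_S(1_{S'})=0$ unless $S\subset\overline{S'}$. The definition of \cite[Chapters 19 and 22]{ABV}, restricted to the quasisplit form, reads
\begin{equation}\label{defABV}
\etaABV_\psi=\eta_{\lambda_\psi}(m_{S_\psi})=\etaloc_{\phi_\psi}+\sum_{S\neq S_\psi,\ \overline S\supset S_\psi}m_{S_\psi}(1_S)\,\etaloc_{\phi_S}.
\end{equation}

A \emph{coherent family} for $G$ assigns to each $\kappa\in\Lambda_\psi$ a virtual character $\Phi(\kappa)$ of infinitesimal character $\kappa$, in such a way that $E\otimes\Phi(\kappa)=\sum_\gamma(\dim E_\gamma)\Phi(\kappa+\gamma)$ for all finite-dimensional algebraic representations $E$ of $G$. For $u\in W_G$, let $\Omega_u\subset\chB\times\chB$ be the $\chG$-orbit of $(B,uB)$. Integration against the Euler characteristic defines an operator on constructible functions on $\chB$:
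$$(T_uf)(b)=\int_{\{b'\,:\,(b',b)\in\Omega_u\}}f(b')\,d\chi .$$

\begin{prop}[\cite{Vog82}, {\cite[Chapters 16 and 17]{ABV}}]\label{coherent}
To each linear form $\ell$ on the $\chK$-invariant functions on $\chB$ is attached a coherent family $\Phi_\ell$ of stable virtual characters, depending linearly on $\ell$, such that
\begin{enumerate}
\item[(a)] $\Phi_\ell(\lambda)=\eta_\lambda(\ell\circ\varpi_\lambda^*)$ for all $\chG$-dominant $\lambda\in\Lambda_\psi$;
\item[(b)] $\Phi_\ell(u^{-1}\kappa)=\Phi_{\ell\circ T_u}(\kappa)$ for all $u\in W_G$ and $\kappa\in\Lambda_\psi$.
\end{enumerate}
\end{prop}

Part (a) says that translation to a wall is the transpose of inverse image \cite[Proposition 16.6]{ABV}. Part (b) is the ordinary, untwisted duality of Hecke modules, evaluated at $q=1$ on stable characters.

\section{Twisted Kazhdan--Lusztig theory for Verma modules}\label{verma}

Here we collect three properties of highest weight modules for $\g$. The first is known (compare \cite{LV}), and we derive it in order to fix the signs.

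Let $\mathcal O$ be the Bernstein--Gelfand--Gelfand category of $\g$-modules with weights in $\lambda_\psi-\rho+\Z^N$, and $K\mathcal O$ its twisted Grothendieck group. For $\kappa\in\Lambda_\psi$, let $\Delta(\kappa)$ be the Verma module of highest weight $\kappa-\rho$ and $L(\kappa)$ its simple quotient. We let $\vartheta$ act trivially on their highest weight lines. Call $\lambda\in\Lambda_\psi$ \emph{regular dominant} if its entries are strictly decreasing. For such $\lambda$, define numbers $a_{w,x}$ by
$$L(w\lambda)=\sum_{x\in W}a_{w,x}\,\Delta(x\lambda)\quad\text{in }K\mathcal O,\qquad w\in W .$$

For $w\in W$, let $\IC_w$ be the intersection complex of the closure of the $\GL_N$-orbit of $(B,wB)$ in $\B\times\B$. We normalize it, as a $(\GL_N\rtimes\langle\vartheta\rangle)$-equivariant complex, to be the constant sheaf in degree zero on that orbit. Put
$$p_{u,w}=\sum_i(-1)^i\tr\bigl(\vartheta,\mathcal H^i(\IC_w)_{(B,uB)}\bigr),\qquad u\in W.$$
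The connected group $H$ acts trivially on these stalks, so $\vartheta$ may be replaced by $\sigma$ in this formula. Let $\sh(w)$ be the Robinson--Schensted shape of $w\in S_N$, with $\sh(1)=(N)$. We regard covectors on $\B$ as pairs $(b,e)$, with $e$ in the nilradical of the Borel subalgebra $b$. Singular support is denoted by $\Sing$.

\begin{prop}\label{KL}
Let $\lambda$ be regular dominant.
\begin{enumerate}
\item[(a)] $\sum_{w\in W}p_{u,w}\,a_{w,x}=\delta_{u,x}$ for all $u,x\in W$.
\item[(b)] $\V(L(w\lambda))=\overline{\Orb}_{\sh(w)^t}$.
\item[(c)] Every point of $\Sing(\IC_w)$ has the form $(b',-e\,;\,b,e)$ with $e\in\overline{\Orb}_{\sh(w)}$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $w_0$ be the long element and $\sgn$ the sign character of the Coxeter group $W$. Up to shifts, the Beilinson--Bernstein and Riemann--Hilbert correspondences carry $\Delta(uw_0\lambda)$ to the extension by zero of the constant sheaf on $BuB/B$, and $L(ww_0\lambda)$ to the restriction of $\IC_w$ to $\{B\}\times\B$ \cite[Chapter 12]{HTT}. They are canonical and therefore commute with $\vartheta$. On each of these objects the action of $\vartheta$ is unique up to sign. Taking traces on stalks, we find signs $\varepsilon_u$ such that
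$$L(ww_0\lambda)=\sum_{u\in W}\varepsilon_w\varepsilon_u\,p_{u,w}\,\Delta(uw_0\lambda).$$
For $w=w_0$ every $p_{u,w}$ is $1$, and Jantzen's twisted Weyl character formula \cite[Satz 9]{Jan} states that $L(\lambda)=\sum_{x\in W}\sgn(x)\Delta(x\lambda)$. Hence $\varepsilon_w\varepsilon_u=\sgn(wu)$ for all $w,u$, and
$$a_{w,x}=\sgn(wx)\,p_{xw_0,ww_0}.$$
Lusztig showed that $p_{u,w}$ is the value at $1$ of the Kazhdan--Lusztig polynomial of $W$ for the weight function given by length in $S_N$ (\cite[Section 8]{Lus83}, \cite[Chapter 16]{Lus03}). Thus (a) is the inversion formula for these polynomials \cite[10.7 and 11.4]{Lus03}.

Part (b) is Joseph's description of the varieties of primitive ideals in type A \cite{Jos,BV82}.

In (c), equivariance forces the two covectors to be opposite. The moment map sends the characteristic variety of the localization of a module into its annihilator variety \cite[Theorem 1.9]{BoB}. So $e\in\V(L(ww_0\lambda))$. Now apply (b) and Schensted's identity $\sh(ww_0)=\sh(w)^t$.
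\end{proof}

\section{Sheaves and characteristic cycles}\label{sheaves}

The purpose of this section is to show that the coherent continuation of $\etaABV_\psi$ satisfies a linear relation for each $w$ with $\mu\not\leq\sh(w)$. We first pass from sheaves on $\B$ to functions on $\B^\sigma$.

\begin{lem}\label{fixed}
Let $\sigma$ be an automorphism of finite order of a smooth complex variety $X$, and $\mathcal F$ a $\langle\sigma\rangle$-equivariant constructible complex. For $x\in X^\sigma$ put $f(x)=\sum_i(-1)^i\tr(\sigma,\mathcal H^i\mathcal F_x)$. Identify $T^*(X^\sigma)$ with the $\sigma$-fixed part of $T^*X$. Then the support of $\CC(f)$ is contained in $\Sing(\mathcal F)$.
\end{lem}

\begin{proof}
Take a Whitney stratification of $X^\sigma$ adapted to $f$, and a generic point $(x,\xi)$ in the conormal bundle of a stratum. Choose a holomorphic function near $x$ on $X^\sigma$ which vanishes at $x$, has differential $\xi$ there, and is Morse along the stratum. By linearizing $\sigma$, extend it to a $\sigma$-invariant function $g$ near $x$ on $X$. Let $Y$ be the Milnor fibre of $g$ in a small $\sigma$-invariant closed ball. Up to sign, the multiplicity of $\CC(f)$ at $(x,\xi)$ is
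$$f(x)-\int_{Y^\sigma}f\,d\chi .$$
Computing with a $\sigma$-invariant triangulation of $Y$, we see that the integral is the trace of $\sigma$ on $R\Gamma(Y,\mathcal F)$. So the multiplicity is, up to sign, the trace of $\sigma$ on the vanishing cycles of $\mathcal F$ for $g$ at $x$. These are zero if $(x,\xi)\notin\Sing(\mathcal F)$ \cite[Section 8.6]{KS}. The lemma follows because $\Sing(\mathcal F)$ is closed.
\end{proof}

\begin{prop}\label{vanish}
There is a coherent family $\Phi$ of stable virtual characters such that $\Phi(\lambda_\psi)=\etaABV_\psi$ and
$$\sum_{u\in W}p_{u,w}\,\Phi(u^{-1}\kappa)=0$$
for all $\kappa\in\Lambda_\psi$ and all $w\in W$ with $\mu\not\leq\sh(w)$.
\end{prop}

\begin{proof}
The element $e_\psi=d\psi\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ lies in $\Orb_\mu$. It commutes with $\phi_\psi(j)$ and satisfies $[\lambda_\psi,e_\psi]=e_\psi$, so $\Ad(y)e_\psi=-e_\psi$. It is therefore a conormal vector to $S_\psi$ at the point defined by $\lambda_\psi$.

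Let $S$ be the dense $\chK$-orbit in $\varpi_{\lambda_\psi}^{-1}(S_\psi)$. As $\varpi_{\lambda_\psi}$ is a smooth fibration, $m_S\circ\varpi_{\lambda_\psi}^*=m_{S_\psi}$, and $\overline{T^*_S\chB}$ contains a point $(b_0,e_\psi)$. Put $\Phi=\Phi_{m_S}$. Then $\Phi(\lambda_\psi)=\etaABV_\psi$ by Proposition \ref{coherent}(a).

Fix $t\in R$. The map $\iota(gB)=gtB$, $g\in\chG$, identifies $\chB$ with a component of $\B^\sigma$. If $(b',b)\in\Omega_u$, then $(\iota(b'),b)$ is $\GL_N^\sigma$-conjugate to $(B,tuB)$, so the trace of $\sigma$ on the stalk of $\IC_w$ at this point is $p_{tu,w}$. Let $Z\subset\chB$ be a closed subvariety, let $r_1,r_2$ be the projections of $\B\times\B$, and consider the $\langle\sigma\rangle$-equivariant complex
$$\mathcal F=Rr_{2*}\bigl(\IC_w\otimes r_1^*\C_{\iota(Z)}\bigr).$$
Since $\sigma$ fixes $\iota(Z)$ pointwise, the trace function of $\mathcal F$ on $\chB$ is $A(1_Z)$, where
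$$A=\sum_{u\in W_G}p_{tu,w}\,T_u .$$

The second covector is zero at every point of $\Sing(r_1^*\C_{\iota(Z)})$. By Proposition \ref{KL}(c), the tensor product defining $\mathcal F$ is therefore non-characteristic. The estimates for tensor products and proper direct images \cite[Propositions 5.4.14 and 5.4.4]{KS} show that every $(b,e)\in\Sing(\mathcal F)$ has $e\in\overline{\Orb}_{\sh(w)}$. By Lemma \ref{fixed} the same holds on the support of $\CC(A1_Z)$. The functions $1_Z$ span all constructible functions, so it holds on the support of $\CC(Af)$ for every $f$.

If $\mu\not\leq\sh(w)$, this support misses $(b_0,e_\psi)$, and so $m_S\circ A=0$. Proposition \ref{coherent}(b) now gives
$$\sum_{u\in W_G}p_{tu,w}\,\Phi(u^{-1}\kappa)=0 .$$
Replace $\kappa$ by $t^{-1}\kappa$ and sum over $t\in R$.
\end{proof}

\section{Annihilators and twisted endoscopic transfer}\label{annih}

We now move to $\GL_N$ and prove statement (ii) of the introduction.

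A \emph{twisted coherent family} is a map $\Psi$ from $\Lambda_\psi$ to $K\Pi$ or to $K\mathcal O$ such that $\Psi(\kappa)$ has infinitesimal character $\kappa$ and
$$V\otimes\Psi(\kappa)=\sum_{\gamma\in\Lambda}m_V(\gamma)\,\Psi(\kappa+\gamma)$$
for all $V$ as in (\ref{T2}). We shall use three examples. The Verma modules $\Delta(\kappa)$ form such a family, by the usual filtration of $V\otimes\Delta(\kappa)$. The transfer of a coherent family of stable characters is one, by (\ref{T1}) and (\ref{T2}). Finally, if $\Psi$ is one and $u\in W$, then so is $\kappa\mapsto\Psi(u^{-1}\kappa)$, because $m_V$ is $W$-invariant.

\begin{lem}\label{interp}
Let $\lambda\in\Lambda_\psi$ and let $a$ be a function on $W\lambda$. There are a regular dominant $\lambda_0\in\Lambda_\psi$ and a linear combination $V$ of finite-dimensional representations such that, for every twisted coherent family $\Psi$,
$$\pr_\lambda\bigl(V\otimes\Psi(\lambda_0)\bigr)=\sum_{\kappa\in W\lambda}a(\kappa)\Psi(\kappa).$$
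\end{lem}

\begin{proof}
Avoiding finitely many hyperplanes, choose $\lambda_0$ so that the inner products $(\kappa,\lambda_0)$, $\kappa\in W\lambda$, are distinct. The weights $\kappa-\lambda_0$ then have distinct lengths and lie in distinct $W$-orbits. So there is a $V$ with $m_V(\kappa-\lambda_0)=a(\kappa)$ for all $\kappa\in W\lambda$. Since $\Lambda_\psi\cap S_N\lambda=W\lambda$, this $V$ has the required property.
\end{proof}

\begin{lem}\label{tor}
Let $\lambda$ be regular dominant, $w\in W$, and $\Psi$ a twisted coherent family in $K\Pi$. Then $\sum_{x\in W}a_{w,x}\Psi(x\lambda)$ is a linear combination of twisted characters of irreducible representations killed by $\Ann L(w\lambda)$.
\end{lem}

\begin{proof}
By Lemma \ref{interp} there are $\lambda_0$ and $V$ with
\begin{equation}\label{both}
L(w\lambda)=\pr_\lambda\bigl(V\otimes\Delta(\lambda_0)\bigr),\qquad \sum_{x\in W}a_{w,x}\Psi(x\lambda)=\pr_\lambda\bigl(V\otimes\Psi(\lambda_0)\bigr).
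\end{equation}
It suffices to show that $\pr_\lambda(V\otimes\pi)$ has the asserted form for each irreducible $\pi$ with a $\vartheta$-action and infinitesimal character $\lambda_0$.

Let $U_0$ be the quotient of $U$ by the ideal generated by the kernel of this infinitesimal character. Let $\mathcal H$ be the category of finitely generated $(U,U_0)$-bimodules on which the adjoint action of $\g$ integrates to an algebraic action of $\GL_N$. As $\lambda_0$ is regular dominant, $X\mapsto X\otimes_{U_0}\Delta(\lambda_0)$ is an equivalence from $\mathcal H$ to $\mathcal O$ \cite[Theorem 5.9]{BG}. Its inverse takes $L$ to the $\mathrm{ad}$-finite part of $\mathrm{Hom}_\C(\Delta(\lambda_0),L)$. The equivalence commutes with $\vartheta$.

An object $X$ of $\mathcal H$ with a $\vartheta$-action has an equivariant resolution by bimodules $V_i\otimes U_0$, where the $V_i$ are finite-dimensional representations of $\GL_N\rtimes\langle\vartheta\rangle$. These bimodules are projective in $\mathcal H$ and free over $U_0$. Thus
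$$\Tor_i^{U_0}(X,\pi)=H_i(V_\bullet\otimes\pi)$$
is a Harish-Chandra module of finite length with a $\vartheta$-action. It vanishes for large $i$, because $\mathcal O$ has finite global dimension \cite[Section 6.9]{Hum}. The alternating sum of these modules therefore defines a linear map $\tau_\pi:K\mathcal O\to K\Pi$.

The bimodule $\pr_\lambda(V_i\otimes U_0)$ is a summand of a free $U_0$-module, and the same holds with any finite-dimensional representation in place of $V_i$. By linearity, $\tau_\pi$ sends $\pr_\lambda(V\otimes\Delta(\lambda_0))$ to $\pr_\lambda(V\otimes\pi)$. So (\ref{both}) gives
$$\pr_\lambda(V\otimes\pi)=\tau_\pi(L(w\lambda)).$$
The ideal $\Ann L(w\lambda)$ kills, on the left, the bimodule corresponding to $L(w\lambda)$. Hence it kills every $\Tor$ module in $\tau_\pi(L(w\lambda))$.
\end{proof}

Let $K\Pi_\mu\subset K\Pi$ be the span of the irreducible twisted characters $\pi^\sim$ with $\V(\pi)\subset\overline{\Orb}_{\mu^t}$. This subspace is preserved by each $\pr_\lambda$. It is also preserved by tensoring with $V$, since $\V(V\otimes\pi)\subset\V(\pi)$. (The left module $U/\Ann(V\otimes\pi)$ embeds in $\mathrm{End}(V)\otimes U/\Ann\pi$, whose associated variety is $\V(\pi)$.)

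\begin{thm}\label{small}
The twisted character $\Trans(\etaABV_\psi)$ lies in $K\Pi_\mu$.
\end{thm}

\begin{proof}
Let $\Phi$ be as in Proposition \ref{vanish}. Define twisted coherent families
$$\Psi=\Trans\circ\,\Phi,\qquad \Psi_w(\kappa)=\sum_{u\in W}p_{u,w}\,\Psi(u^{-1}\kappa).$$
For regular dominant $\lambda$, Proposition \ref{KL}(a) yields
\begin{equation}\label{average}
\sum_{w\in W}\Bigl(\sum_{x\in W}a_{w,x}\,\Psi_w(x\lambda)\Bigr)=\sum_{u,x\in W}\delta_{u,x}\,\Psi(u^{-1}x\lambda)=|W|\,\Psi(\lambda).
\end{equation}
If $\mu\not\leq\sh(w)$, then $\Psi_w=0$ by Proposition \ref{vanish}. If $\mu\leq\sh(w)$, then $\sh(w)^t\leq\mu^t$, and the sum in parentheses lies in $K\Pi_\mu$ by Lemma \ref{tor} and Proposition \ref{KL}(b). Thus $\Psi(\lambda)\in K\Pi_\mu$ for every regular dominant $\lambda$. By Lemma \ref{interp}, $\Trans(\etaABV_\psi)=\Psi(\lambda_\psi)$ has the form $\pr_{\lambda_\psi}(V\otimes\Psi(\lambda_0))$ with $\lambda_0$ regular dominant, so it lies in $K\Pi_\mu$ as well.
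\end{proof}

\section{Exponents for general linear groups}\label{exponents}

This section proves two estimates. Exponents decrease as orbits grow, and they are bounded below in terms of the annihilator variety.

\begin{lem}\label{closure}
If $S\neq S'$ are $\chK$-orbits on $\Pl_\lambda$ with $S\subset\overline{S'}$, then $|\nu(\phi_{S'})|<|\nu(\phi_S)|$.
\end{lem}

\begin{proof}
The functions $d_{a,b}(F)=\dim(F^a\cap yF^b)$ on $\Pl_\lambda$ are $\chK$-invariant and upper semicontinuous. Fix $a_0\in c+\Z$ smaller than every entry of $\lambda$. Let $F\in S$ be defined by $\lambda_1$ as in (\ref{phiS}), and put $\lambda_2=\Ad(y)\lambda_1$. Diagonalizing $\lambda_1$ and $\lambda_2$ together, we obtain
$$\sum_{a,b>a_0}d_{a,b}(F)=\tr\bigl((\lambda_1-a_0)(\lambda_2-a_0)\bigr),\qquad 2|\nu(\phi_S)|^2=|\lambda|^2+\tr(\lambda_1\lambda_2).$$
So $2|\nu(\phi_S)|^2$ differs from the sum on the left by a constant independent of $S$. This proves the weak inequality. It also shows that equality forces $S$ and $S'$ into one common level set $Z$ of all the $d_{a,b}$. It remains to show that $\chK$-orbits are open in $Z$, for then $S=S'$.

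The pairs $(F,yF)$ with $F\in Z$ lie in a single $\GL_N$-orbit $\Omega$ of pairs of filtrations. They are fixed by the commuting involutions $\sigma$ and $(F_1,F_2)\mapsto(yF_2,yF_1)$ of $\Omega$, which are compatible with the involutions $\sigma$ and $\Int(y)$ of $\GL_N$. At such a pair, the differential of the orbit map is an equivariant surjection from $\g$ to the tangent space of $\Omega$. It remains surjective on fixed vectors, and the fixed vectors in $\g$ form the Lie algebra of $\chK$. Hence the $\chK$-orbit of the pair is open in the fixed locus, and therefore in $Z$.
\end{proof}

\begin{lem}\label{lower}
Let $\pi$ be an irreducible representation of $\GL_N(\R)$ whose exponent $\nu$ has entries in $\frac12\Z$. If $\V(\pi)\subset\overline{\Orb}_{\mu^t}$, then
$$|\nu|^2\geq\sum_{a\in\mu}\frac{a^3-a}{12}.$$
\end{lem}

\begin{proof}
Fix $\varepsilon=\pm\frac14$ and round each entry of $\nu$ to the nearest point of $\varepsilon+\Z$. Call the result $\nu_\varepsilon$, and let $n_1\geq n_2\geq\cdots$ be the multiplicities of its distinct entries. We first show that $(n_1,n_2,\dots)\leq\mu^t$.

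By the Langlands classification, $\pi$ embeds in a representation induced from characters of $\GL_1(\R)$ and essentially discrete series of $\GL_2(\R)$, arranged monotonically by exponent. Inducing in stages, we embed $\pi$ in $\Ind_P\tau$. Here $\mathfrak p=\mathfrak l\oplus\mathfrak u$ has blocks of sizes $n_k$ in some order, and on each block $\tau$ is induced from such representations with exponents at most $\frac12$ apart. Speh's criterion implies that a product of this kind is irreducible whenever the exponents are less than $1$ apart \cite{SV,Moe}. Thus $\tau$ is irreducible and generic, and $\V(\tau)$ is the whole nilpotent cone of $\mathfrak l$ (\cite{Kos}, \cite[Theorem 6.2]{Vog78}).

By Frobenius reciprocity, a twist of $\tau$ by a character is a quotient of $\pi/\mathfrak u\pi$. The ideal $\Ann\pi$ is the sum of its weight spaces for the centre of $\mathfrak l$. The symbol of an element of nonzero weight vanishes on $\mathfrak l$. An element $D$ of weight zero and degree $d$ is congruent modulo $\mathfrak uU$ to an element $D_{\mathfrak l}\in U(\mathfrak l)$, whose symbol in degree $d$ is the restriction to $\mathfrak l$ of the symbol of $D$. Since $D_{\mathfrak l}$ kills $\pi/\mathfrak u\pi$, this symbol vanishes on $\V(\tau)$. So $\V(\pi)$ contains the regular nilpotent elements of $\mathfrak l$, and $(n_1,n_2,\dots)\leq\mu^t$.

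The points of $\varepsilon+\Z$ have absolute values $\frac14,\frac34,\frac54,\dots$, each occurring once. Rearrangement, followed by the dominance relation, gives
$$|\nu_\varepsilon|^2\ \geq\ \sum_k n_k\frac{(2k-1)^2}{16}\ \geq\ \sum_k\mu^t_k\frac{(2k-1)^2}{16}\ =\ \sum_{a\in\mu}\sum_{k=1}^a\frac{(2k-1)^2}{16}\ =\ \sum_{a\in\mu}\frac{a^3-a}{12}+\frac N{16}.$$
The two roundings of an entry $\nu_i$ are $\nu_i\pm\frac14$. Hence the average of $|\nu_\varepsilon|^2$ over the two choices of $\varepsilon$ is $|\nu|^2+N/16$, and the lemma follows.
\end{proof}

\section{The comparison of $\PiA_\psi$ and $\PiABV_\psi$}\label{comparison}

We prove (\ref{goal}), first for good parity and then in general, and deduce Theorem \ref{main}.

\subsection{Parameters of good parity}

\begin{prop}\label{good}
If $\psi$ has good parity, then $\Trans(\etaABV_\psi)=\pi_\psi^\sim$.
\end{prop}

\begin{proof}
By (\ref{defABV}) and Lemma \ref{closure},
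\begin{equation}\label{leading}
\etaABV_\psi\in\etaloc_{\phi_\psi}+\mathrm{span}\{\etaloc_\phi:|\nu(\phi)|<|\nu(\phi_\psi)|\}.
\end{equation}
Applying (\ref{T1}) and (\ref{langlands}), we obtain
$$\Trans(\etaABV_\psi)=\pi_\psi^\sim+\sum_{|\nu(\pi)|<|\nu(\pi_\psi)|}c_\pi\,\pi^\sim .$$
Suppose $c_\pi\neq0$. The infinitesimal character of $\pi$ is $\lambda_\psi$, so the entries of $\nu(\pi)$ lie in $\frac12\Z$. Theorem \ref{small} gives $\V(\pi)\subset\overline{\Orb}_{\mu^t}$. Lemma \ref{lower} and (\ref{nupsi}) then give $|\nu(\pi)|\geq|\nu(\pi_\psi)|$, a contradiction.
\end{proof}

\subsection{Arbitrary parameters}\label{general}

The reduction to good parity is standard (compare \cite[Section 5]{MR20}). It uses three facts about normalized parabolic induction.
\begin{enumerate}
\item[(I1)] If $\psi$ factors through an A-parameter $\psi_M$ of a Levi subgroup $M$, then $\etaABV_\psi=\Ind_M^G\etaABV_{\psi_M}$. This is \cite[Theorem 26.25 and Proposition 26.7]{ABV} for the endoscopic datum defined by a generic element of the connected Galois-fixed centre of ${}^\vee M$. That element is trivial in all the component groups involved. Moreover $\etaABV$ is multiplicative over direct products, as characteristic cycles are.
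\item[(I2)] Twisted transfer commutes with parabolic induction \cite[Section 2.2]{Art13}. In particular, suppose $M=\GL_m\times G_0$, that $\pi_1$ is a representation of $\GL_m(\R)$, and that $\eta_0$ transfers to $\pi_0^\sim$. Then $\Ind_M^G(\pi_1\otimes\eta_0)$ transfers to a multiple of a twisted character of $\pi_1\times\pi_0\times\pi_1^\vee$.
\item[(I3)] For general linear groups, $\pi_{\psi_1}\times\pi_{\psi_2}$ is irreducible and equal to $\pi_{\psi_1\oplus\psi_2}$ \cite{Tad}.
\end{enumerate}

\begin{prop}\label{all}
For every A-parameter $\psi$ of $G$, we have $\Trans(\etaABV_\psi)=\pi_\psi^\sim$.
\end{prop}

\begin{proof}
Consider the linear case first. An irreducible $\psi$ is the twist of a parameter of good parity by a character $|\cdot|^{i\alpha}$, $\alpha\in\R$. Such a twist leaves the geometry unchanged and twists both sides by $|\det|^{i\alpha}$. So Proposition \ref{good} covers irreducible $\psi$. For a direct sum of irreducible parameters, apply (I1) and (I3).

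In the classical case write $\psi=\psi_1\oplus\psi_0\oplus\psi_1^\vee$, where $\psi_0$ is the sum of the irreducible summands that are self-dual of the same type, orthogonal or symplectic, as $\chG$. Then $\psi$ factors through a Levi subgroup $M=\GL_m\times G_0$, and $\psi_0$ is a parameter of good parity for the possibly trivial classical group $G_0$. By (I1) and the linear case,
$$\etaABV_\psi=\Ind_M^G\bigl(\pi_{\psi_1}\otimes\etaABV_{\psi_0}\bigr).$$
By Proposition \ref{good}, (I2) and (I3), its transfer is a multiple of $\pi_\psi^\sim$.

To find the multiple, expand $\pi_{\psi_1}$ in standard characters using (\ref{langlands}), and $\etaABV_{\psi_0}$ using (\ref{leading}). Induction takes stable standard characters to stable standard characters, and the induced exponent has squared length $2|\nu_1|^2+|\nu_0|^2$ in the evident notation. So (\ref{leading}) holds for $\psi$. By (\ref{T1}) and (\ref{langlands}), the multiple is $1$.
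\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (a) is Proposition \ref{all} combined with the definition of $\etaA_\psi$.

In part (b), conjugation by $\tilde w$ is an isomorphism between the varieties of geometric parameters for $\psi$ and $\psi'$. The outer automorphism of $G$ carries $\etaloc_\phi$ to $\etaloc_{\Int(\tilde w)\circ\phi}$, so it exchanges $\etaABV_\psi$ and $\etaABV_{\psi'}$. By Proposition \ref{all} both characters transfer to $\pi_\psi^\sim$. Their average is thus stable, is fixed by the outer automorphism, and has transfer $\pi_\psi^\sim$. It therefore equals $\etaA_\psi$.

Finally, let $\pi$ be an irreducible representation of $G(\R)$, and $S_\pi$ the orbit of its L-parameter. Its coefficient in $\etaABV_\psi$ is $(-1)^{\dim S_\pi-\dim S_\psi}$ times a multiplicity in the characteristic cycle of a perverse sheaf, which is nonnegative \cite[Theorem 1.31 and Corollary 19.16]{ABV}. As $\dim S_\psi=\dim S_{\psi'}$, no cancellation occurs in the average. Its support is therefore $\PiABV_\psi\cup\PiABV_{\psi'}$.
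\end{proof}

\begin{thebibliography}{CHLLRX}

\bibitem[AAM]{AAM} J. Adams, N. Arancibia Robert and P. Mezo, \emph{Equivalent definitions of Arthur packets for real classical groups}, Mem. Amer. Math. Soc. \textbf{300} (2024), no. 1503; arXiv:2108.05788.

\bibitem[ABV]{ABV} J. Adams, D. Barbasch and D. Vogan, \emph{The Langlands classification and irreducible characters for real reductive groups}, Progr. Math. 104, Birkh\"auser, 1992.

\bibitem[AM22]{AM22} N. Arancibia Robert and P. Mezo, \emph{Equivalent definitions of Arthur packets for real unitary groups}, arXiv:2204.10715.

\bibitem[AM24]{AM24} N. Arancibia Robert and P. Mezo, \emph{Arthur packets for pure real forms of symplectic and special orthogonal groups}, arXiv:2403.16748.

\bibitem[AMR]{AMR} N. Arancibia, C. M\oe glin and D. Renard, \emph{Paquets d'Arthur des groupes classiques et unitaires}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{27} (2018), 1023--1105.

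\bibitem[Art89]{Art89} J. Arthur, \emph{Unipotent automorphic representations: conjectures}, Ast\'erisque \textbf{171--172} (1989), 13--71.

\bibitem[Art13]{Art13} J. Arthur, \emph{The endoscopic classification of representations}, Amer. Math. Soc. Colloq. Publ. 61, 2013.

\bibitem[BV82]{BV82} D. Barbasch and D. Vogan, \emph{Primitive ideals and orbital integrals in complex classical groups}, Math. Ann. \textbf{259} (1982), 153--199.

\bibitem[BV85]{BV85} D. Barbasch and D. Vogan, \emph{Unipotent representations of complex semisimple groups}, Ann. of Math. \textbf{121} (1985), 41--110.

\bibitem[BG]{BG} J. Bernstein and S. Gelfand, \emph{Tensor products of finite and infinite dimensional representations of semisimple Lie algebras}, Compositio Math. \textbf{41} (1980), 245--285.

\bibitem[BW]{BW} A. Borel and N. Wallach, \emph{Continuous cohomology, discrete subgroups, and representations of reductive groups}, second edition, Amer. Math. Soc., 2000.

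\bibitem[BoB]{BoB} W. Borho and J.-L. Brylinski, \emph{Differential operators on homogeneous spaces III}, Invent. Math. \textbf{80} (1985), 1--68.

\bibitem[CO]{CO} D. Ciubotaru and E. Okada, \emph{Microlocal Arthur packets as a quasi-canonical basis of stable distributions}, arXiv:2610.16931.

\bibitem[CHLLRX]{CHLLRX} C. Cunningham, A. Hazeltine, B. Liu, C.-H. Lo, M. Ray and B. Xu, with appendices by J. Sch\"urmann, \emph{Geometrization of Kottwitz--Shelstad transfer and Vogan's conjecture on local Arthur packets}, arXiv:2611.03342.

\bibitem[HTT]{HTT} R. Hotta, K. Takeuchi and T. Tanisaki, \emph{$D$-modules, perverse sheaves, and representation theory}, Progr. Math. 236, Birkh\"auser, 2008.

\bibitem[Hum]{Hum} J. Humphreys, \emph{Representations of semisimple Lie algebras in the BGG category $\mathcal O$}, Grad. Stud. Math. 94, Amer. Math. Soc., 2008.

\bibitem[Jan]{Jan} J. C. Jantzen, \emph{Darstellungen halbeinfacher algebraischer Gruppen und zugeordnete kontravariante Formen}, Bonner Math. Schriften \textbf{67} (1973).

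\bibitem[Jos]{Jos} A. Joseph, \emph{Towards the Jantzen conjecture I--III}, Compositio Math. \textbf{40} (1980) and \textbf{42} (1981).

\bibitem[KS]{KS} M. Kashiwara and P. Schapira, \emph{Sheaves on manifolds}, Grundlehren Math. Wiss. 292, Springer, 1990.

\bibitem[Kos]{Kos} B. Kostant, \emph{On Whittaker vectors and representation theory}, Invent. Math. \textbf{48} (1978), 101--184.

\bibitem[Lo]{Lo} C.-H. Lo, \emph{Vogan's conjecture on local Arthur packets of $p$-adic $\GL_n$ and a combinatorial lemma}, arXiv:2311.00249.

\bibitem[Lus83]{Lus83} G. Lusztig, \emph{Left cells in Weyl groups}, Lecture Notes in Math. 1024, Springer, 1983, 99--111.

\bibitem[Lus03]{Lus03} G. Lusztig, \emph{Hecke algebras with unequal parameters}, CRM Monogr. Ser. 18, Amer. Math. Soc., 2003.

\bibitem[LV]{LV} G. Lusztig and D. Vogan, \emph{Quasisplit Hecke algebras and symmetric spaces}, Duke Math. J. \textbf{163} (2014), 983--1034.

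\bibitem[Mez]{Mez} P. Mezo, \emph{Tempered spectral transfer in the twisted endoscopy of real groups}, J. Inst. Math. Jussieu \textbf{15} (2016), 569--612.

\bibitem[Moe]{Moe} C. M\oe glin, \emph{Representations of $\GL(n)$ over the real field}, Proc. Sympos. Pure Math. 61, Amer. Math. Soc., 1997, 157--166.

\bibitem[MR18]{MR18} C. M\oe glin and D. Renard, \emph{Sur les paquets d'Arthur aux places r\'eelles, translation}, in: Geometric aspects of the trace formula, Springer, 2018; arXiv:1704.05096.

\bibitem[MR20]{MR20} C. M\oe glin and D. Renard, \emph{Sur les paquets d'Arthur des groupes classiques r\'eels}, J. Eur. Math. Soc. \textbf{22} (2020), 1827--1892.

\bibitem[SV]{SV} B. Speh and D. Vogan, \emph{Reducibility of generalized principal series representations}, Acta Math. \textbf{145} (1980), 227--299.

\bibitem[Tad]{Tad} M. Tadi\'c, \emph{$\GL(n,\C)^\wedge$ and $\GL(n,\R)^\wedge$}, Contemp. Math. 489, Amer. Math. Soc., 2009, 285--313.

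\bibitem[Tan]{Tan} T. Tanisaki, \emph{Holonomic systems on a flag variety associated to Harish-Chandra modules and representations of a Weyl group}, Adv. Stud. Pure Math. \textbf{6} (1985), 139--154.

\bibitem[Vog78]{Vog78} D. Vogan, \emph{Gelfand--Kirillov dimension for Harish-Chandra modules}, Invent. Math. \textbf{48} (1978), 75--98.

\bibitem[Vog82]{Vog82} D. Vogan, \emph{Irreducible characters of semisimple Lie groups IV}, Duke Math. J. \textbf{49} (1982), 943--1073.

\end{thebibliography}

\end{document}
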